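\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\ti}{\tilde}

\begin{document}

\title{Transverse knots, rational tangles and contact branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that contact branched covers cannot distinguish two transverse knots that have the same self-linking number and differ only inside rational tangles. This holds for every finite cover, cyclic or not, and the lifted contact structures are isotopic. In particular, negative flypes of any braid index preserve all branched covers of a knot, and the covers of a transverse two-bridge knot are determined by its smooth type and self-linking number. We prove a version for links, and show that it fails for trivial tangles with three strings. The statement for knots fails with four strings.
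\end{abstract}

\maketitle

\section{Introduction}

A finite cover $\pi\colon Y\to S^3$ branched over a transverse link $L\subset (S^3,\xi_{std})$ inherits a contact structure $\xi_L$. This paper asks how much of $L$ these contact manifolds remember.

Plamenevskaya \cite[Theorem 1]{Pl} proved that the transversely non-isotopic knots of Birman and Menasco \cite{BM} have contactomorphic double covers. The knots in each of these pairs are closed $3$-braids related by a \emph{negative flype}, that is, by a move
\begin{equation}\label{flype}
\sigma_1^{m}\,P\,\sigma_1^{-1}\,Q\ \longleftrightarrow\ \sigma_1^{-1}\,P\,\sigma_1^{m}\,Q,
\end{equation}
where $P,Q$ are words in $\sigma_2^{\pm1},\sigma_3^{\pm1},\dots$. Harvey, Kawamuro and Plamenevskaya \cite[Theorem 1.2]{HKP} extended this in two directions. A negative flype preserves the cyclic covers of all degrees if the braid has three strings, and it preserves the double cover for any number of strings. They also asked whether cyclic covers always depend only on the smooth type and the self-linking number $sl$. Kegel and Nonino \cite{KN} repeat this question, and answer it when both covers are overtwisted.

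We remove the restrictions on the degree and on the braid index together. We also allow non-cyclic covers, and replace the flype by a topological hypothesis. A \emph{$k$-string isotopy} from $L$ to $L'$ is a smooth ambient isotopy supported in the interior of a disjoint union of balls, each meeting $L$ in a trivial $k$-string tangle. It need not preserve transversality. (A trivial tangle is a pair homeomorphic to $(D^2,\{k\text{ points}\})\times I$, so for $k=2$ these are the rational tangles.) The isotopy identifies the covers branched over $L$ with those branched over $L'$. Thus $\xi_L$ and $\xi_{L'}$ live on the same manifold $Y$.

\begin{theorem}\label{knots}
Let $K,K'$ be transverse knots related by a $2$-string isotopy, with $sl(K)=sl(K')$. Then $\xi_K$ and $\xi_{K'}$ are isotopic, as cooriented contact structures, on every finite branched cover.
\end{theorem}

\begin{cor}\label{cflype}
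A negative flype \eqref{flype}, on any number of strings, preserves all contact branched covers of a transverse knot, and all cyclic ones of a transverse link.
\end{cor}

For two-bridge knots, the question of \cite{HKP} has a positive answer.

\begin{cor}\label{cbridge}
Smoothly isotopic transverse two-bridge knots with the same self-linking number have isotopic contact structures on every finite branched cover. If the self-linking number is not maximal, all covers of degree greater than one are overtwisted.
\end{cor}

The theorem is not only a statement about overtwisted covers, nor only about pairs.

\begin{cor}\label{ctwist}
For every $N$, some hyperbolic knot has $N$ pairwise non-isotopic transverse representatives that share all their contact branched covers, and whose cyclic covers are Stein fillable.
\end{cor}

For links, the self-linking numbers of the components $L_j$ must be weighted. Let $\pi$ have degree $d$, and let $c_j$ be the number of preimages of a point of $L_j$. Set
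$$
w_j=d-c_j,\qquad sl_\pi(L)=\sum_j w_j\, sl(L_j).
$$
Theorem \ref{knots} is a special case of the following.

\begin{theorem}\label{links}
Let $L,L'$ be transverse links related by a $2$-string isotopy, and let $\pi$ be a finite branched cover.

{\em (1)} If $sl_\pi(L)=sl_\pi(L')$, then $\xi_L$ and $\xi_{L'}$ are isotopic.

{\em (2)} If $sl_\pi(L)<sl_\pi(L')$, then $\xi_L$ is overtwisted.
\end{theorem}

The number of strings in Theorem \ref{links} cannot be increased.

\begin{theorem}\label{sharp}
{\em (1)} There are transverse links $L,L'$ related by a $3$-string isotopy, and a $4$-fold cover with $sl_\pi(L)=sl_\pi(L')$, such that $\xi_L$ is tight and $\xi_{L'}$ is overtwisted.

{\em (2)} There are transverse knots $K,K'$ related by a $4$-string isotopy, with $sl(K)=sl(K')$, and a $4$-fold cover on which $\xi_K$ is tight and $\xi_{K'}$ is overtwisted.
\end{theorem}

The covers in Theorem \ref{sharp} are not cyclic. For knots, one case remains, and we have not been able to decide it.

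\begin{question}
Does Theorem \ref{knots} hold for $3$-string isotopies?
\end{question}

The proofs in \cite{Pl,HKP} compare surgery diagrams and open books, whereas we use convex surfaces. We peel a rational tangle into layers, as in Honda's classification of tight solid tori \cite{Ho1}. Each layer comes in at most two kinds. (This choice is modelled on the $S$ and $Z$ twists of \cite{ENV}, which are related to negative flypes in \cite{LNS}.) We compare the two kinds in the cover by Honda's method of state transitions \cite{Ho2}. The main point is that the lifts of a disk can be moved one at a time, across the branch locus.

\section{Transverse links and branched covers}

Contact structures are cooriented and, unless stated otherwise, positive. It is convenient to fix the oriented link $L$ and the connected cover $\pi$, and to vary the contact structure. A contact structure on $W\subset S^3$ is \emph{adapted} if $L$ is positively transverse to it. Two adapted structures are \emph{equivalent}, written $\eta\simeq\eta'$, if they are joined by a path of adapted structures that is constant near $\partial W$.

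If $f$ is the end of a $k$-string isotopy, then $\xi=\xi_{std}$ and $\xi'=f^*\xi_{std}$ are tight, adapted, and equal outside the balls. Conversely, every such pair comes from a $k$-string isotopy. Indeed, a tight structure on $S^3$ is unique up to isotopy, and so is a tight structure on a ball with a given boundary germ \cite{El2}.

An adapted structure $\eta$ lifts to a contact structure $\ti\eta$ on $\pi^{-1}(W)$, by pulling back and smoothing near the branch locus \cite{Go,Pl,CE}. The construction works in families, so equivalent structures have lifts that are isotopic rel boundary.

Suppose that we replace $\eta$ by $\eta'$ on a ball $W$. Trivializations of $\eta$ and $\eta'$ that agree near $\partial W$ frame each string of $L\cap W$, and $sl(L_j)$ changes by the sum of the framing differences along its strings. Hence the change of $sl_\pi$ depends only on $\eta$ and $\eta'$. We denote it by $\Delta(\eta,\eta')$.

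Stabilization is the connected sum with the transverse unknot $U$ with $sl(U)=-3$. We regard it as a change $\eta\mapsto\st\eta$ in a small ball around a point of $L$. The $k$-fold cyclic cover of $U$ is a sphere supported by a plumbing of $k-1$ negative Hopf bands \cite[Section 3]{HKP}. It is overtwisted for $k>1$, and its $d_3$ invariant exceeds the standard one by $k-1$. So a stabilization of $L_j$ has three effects:
\begin{itemize}
\item it lowers $sl_\pi$ by $2w_j$;
\item it makes the lift overtwisted if $w_j>0$;
\item it changes the homotopy class of the lift by $w_j$ times a fixed generator of $\pi_3(S^2)$.
\end{itemize}

For cyclic covers of knots, the next lemma is \cite[Theorem 1.7]{KN}; see also \cite{Pl,HKP}.

\begin{lemma}\label{homotopy}
If $\xi,\xi'$ are tight adapted structures on $S^3$ with the same $sl_\pi$, then $\ti\xi$ and $\ti\xi'$ are homotopic as plane fields.
\end{lemma}

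\begin{proof}
Suppose first that each $L_j$ has the same self-linking number for $\xi$ and $\xi'$. Make the two structures equal on a neighborhood $N$ of $L$. The first obstruction to a homotopy rel $N$ lies in the free group $H^2(S^3,N)$. Twice its value on a Seifert surface of $L_j$ is, up to sign, the difference of the self-linking numbers, so it vanishes. After a homotopy rel $N$, the plane fields therefore differ only in a ball, by an element of $\pi_3(S^2)$. This group acts freely on homotopy classes of plane fields on $S^3$, and $\xi,\xi'$ are isotopic, so the element is zero. The resulting homotopy rel $N$ lifts to $Y$.

In general, stabilize $L_j$ in $\xi$ and in $\xi'$, say $s_j$ and $s_j'$ times, to reach the first case. Then $\sum w_js_j=\sum w_js_j'$, so both lifts have changed by the same element of $\pi_3(S^2)$.
\end{proof}

\begin{lemma}\label{bridge}
Let $L$ be in $k$-bridge position, with bridge balls $B$ and $B_0$. Any two tight adapted structures on $S^3$ are equivalent to structures that agree near $B_0$.
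\end{lemma}

\begin{proof}
The pair $(B_0,L\cap B_0)$ is a regular neighborhood of a tree, formed by $k$ short arcs of $L$ and $k-1$ arcs $t_i$ joining them. Make the structures equal near $L$. For each structure, approximate $t_i$ by a Legendrian arc, using the same end segments. Stabilize these arcs until their contact framings agree. An isotopy fixed near $L$ then matches the arcs, and the contact planes along them. By the neighborhood theorem, a further isotopy makes the structures equal near the tree. Finally, shrink $B_0$ into this neighborhood by an isotopy preserving $L$.
\end{proof}

\section{Convex spheres and one-string tangles}

We use the following facts about convex surfaces and their dividing sets $\Gamma$.
\begin{enumerate}
\item[(C1)] In a tight manifold, $\Gamma$ is connected on a convex sphere and has no closed component on a convex disk. A tight ball with convex boundary is determined by its boundary germ, up to isotopy rel boundary \cite{El2,Ho1}.
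\item[(C2)] On a convex disk with Legendrian boundary and at least two dividing arcs, a boundary-parallel dividing arc gives a bypass \cite{Ho1}.
\item[(C3)] On a convex sphere with connected $\Gamma$ there are two isotopy classes of attaching arcs. They differ in the cyclic order of their three points on $\Gamma$. For a bypass on a given side, one class disconnects $\Gamma$, and the other keeps it connected. A bypass of the second class exists in any invariant neighborhood of the sphere, and attaching it gives a layer isotopic to an invariant one \cite[Section 1.4]{Ho2}.
\end{enumerate}

Let $S$ be a sphere transverse to $L$, and call the points of $S\cap L$ \emph{marked}. After a small isotopy, $S$ is convex and is tangent to the contact planes at the marked points. Each marked point then lies in $R_+$ or $R_-$ according to the direction in which $L$ crosses $S$. The orbit of the contact vector field through it is a transverse arc crossing $S$ in the same direction. So, after an equivalence, $L$ is vertical in an invariant neighborhood $S\times\R$. We call such a sphere \emph{marked convex}.

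An invariant contact form $\beta+u\,dt$ is adapted whenever $u$ has the correct sign at the marked points. Giroux's flexibility theorem \cite{Gi1} is proved by deforming such forms while keeping $\Gamma=\{u=0\}$ fixed. Hence flexibility and Legendrian realization hold for marked convex spheres, up to equivalence. From now on, isotopies of curves on such spheres avoid the marked points.

\begin{lemma}\label{one}
Let $W$ be a ball meeting $L$ in a trivial arc. Fix an adapted germ along $\partial W$ that makes it marked convex, with connected dividing set. There is a tight adapted extension $\eta_0$ whose cyclic branched covers are all tight, and every tight adapted extension is equivalent to $\st^s\eta_0$ for a unique $s\ge0$.
\end{lemma}

We call $\eta_0$ \emph{standard}.

\begin{proof}
Let $V\subset(S^3,\xi_{std})$ be a small Darboux ball whose transverse diameter lies on the unknot with $sl=-1$. By flexibility we may assume that the germ is that of the complement of $V$. Let $\eta_0$ be this complement. Its cyclic covers embed in the standard sphere, so they are tight.

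Given another tight extension $\eta$, glue $V$ back in. We obtain a transverse unknot in a tight sphere, with $sl=-1-2s$ for some $s\geq0$. Transverse unknots are classified by $sl$ \cite{El3}. So there is a contactomorphism of pairs from this sphere to the one built from $\st^s\eta_0$.

Any two contact embeddings of $V$ that take its diameter into a given transverse knot are isotopic through such embeddings. To see this, shrink by $(x,y,z)\mapsto(tx,ty,t^2z)$, slide along the knot, and linearize. We may therefore take the contactomorphism to be the identity near $V$. A diffeomorphism of a trivial one-string tangle that is the identity near the boundary is isotopic to the identity through such maps. Thus $\eta\simeq\st^s\eta_0$.
\end{proof}

We shall cut the tangles into small balls and check the following property for the two tight adapted structures $\eta,\eta'$ on each ball:
\begin{equation}\tag{$*$}
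\parbox{0.8\textwidth}{If $\ti\eta$ is tight, then $\Delta(\eta,\eta')\le0$. If moreover $\Delta(\eta,\eta')=0$, then $\ti\eta$ and $\ti\eta'$ are isotopic rel boundary.}
\end{equation}
Property $(*)$ holds for the balls of Lemma \ref{one}. Indeed, let $w$ be the weight of the string. If $w=0$, the cover is trivial over the ball and (C1) applies. If $w>0$ and $\ti\eta$ is tight, then $\eta\simeq\eta_0$, and $\eta'\simeq\st^s\eta_0$ gives $\Delta=-2ws$.

\section{Disks with three dividing arcs}\label{three}

Let $W$ be a ball that meets $L$ in a rational tangle and has marked convex boundary, with connected dividing set $\Gamma$. Let $D$ be a disk separating the two strings. Put $\partial D$ in minimal position with $\Gamma$, and write
$$
|\partial D\cap\Gamma|=2q,\qquad q=q(W).
$$
The curve $\partial D$ cuts $\partial W$ into disks $E_1,E_2$, each with one positive and one negative marked point. By minimality, $\Gamma\cap E_i$ consists of $q$ parallel arcs separating these points. In particular, $q$ is odd.

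\begin{prop}\label{switch}
Suppose that $q(W)\le3$. Let $\eta,\eta'$ be tight adapted structures on $W$ with the same boundary germ, neither of them equivalent to a stabilization. Then $(*)$ holds.
\end{prop}

\begin{proof}
Make $D$ convex with Legendrian boundary. After rounding edges, it cuts $W$ into one-string balls $W_1,W_2$, with $\partial W_i=E_i\cup D$. Both are standard, by Lemma \ref{one}. So each of $\eta,\eta'$ is determined up to equivalence by its dividing set on $D$. We may assume that these dividing sets differ, so $q=3$.

There are five ways to draw three disjoint arcs on $D$. The two in which all arcs are boundary-parallel give a disconnected dividing set on $\partial W_1$. The other three consist of parallel arcs. Exactly one of them, $x_0$, closes up $\Gamma\cap E_1$ to three circles. Call the remaining two $x_+$ and $x_-$.

A bypass along an arc crossing all three dividing arcs permutes $x_0,x_+,x_-$ cyclically, in a direction that depends on the side. Choose the names so that
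\begin{equation}\label{moves}
\begin{aligned}
&x_+\to x_0\to x_-\to x_+ &&\text{for a bypass on the side of }W_1,\\
&x_-\to x_0\to x_+\to x_- &&\text{for a bypass on the side of }W_2.
\end{aligned}
\end{equation}
Our two structures are, in some order, the structures $\eta_+,\eta_-$ with dividing sets $x_+,x_-$. Both are tight, so $x_0$ is also the configuration that closes up $\Gamma\cap E_2$ to three circles. The situation is now symmetric under exchanging $W_1$ with $W_2$ and $x_+$ with $x_-$. We may thus assume that $\eta=\eta_+$.

\emph{The lifted balls.} Form a bipartite graph $G$. Its vertices are the components of $\pi^{-1}(W_1)$ and $\pi^{-1}(W_2)$, and its edges are the lifts of $D$. A vertex of valence $k$ is a $k$-fold cyclic cover of some $W_i$, hence a tight ball. The number of vertices over $W_i$ is $c_i$, where $c_i$ and $w_i$ now refer to the string in $W_i$.

Suppose that each lift of $D$ carries one of $x_0,x_\pm$. If all of them carry $x_0$, the dividing set on the boundary of a vertex consists of three circles of latitude, which pass through the $k$ disks in turn. Label the points where they enter a disk $l_1,l_2,l_3$, and the points where they leave it $r_1,r_2,r_3$. Then $x_0$ joins each $l_i$ to $r_i$, and $x_\pm$ are, in some order,
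$$
\{l_1l_2,\ l_3r_1,\ r_2r_3\}\qquad\text{and}\qquad\{l_2l_3,\ l_1r_3,\ r_1r_2\}.
$$
Placing either pattern next to itself reproduces it, with no closed curve. Placing the two different patterns next to each other creates a closed curve. Therefore:
\begin{equation}\tag{$\dagger$}
\parbox{0.8\textwidth}{The dividing set of a vertex is connected if and only if exactly one of the two patterns $x_+,x_-$ occurs on its disks.}
\end{equation}

Consider a tight vertex, and a move \eqref{moves} on one of its disks, from the side of that vertex. If its dividing set stays connected, then the bypass exists by (C3). We can \emph{push} the disk across it, into the vertex, by an isotopy rel boundary. This vertex remains tight. By (C3) again, the vertex on the other side also remains tight, provided that its dividing set stays connected. These pushes ignore the branch locus.

\emph{The self-linking numbers.} Define a third structure $\zeta$ on $W$. Keep $\eta_+$ on $W_1$, attach to $D$ a bypass slab on the side of $W_2$ that turns $x_+$ into $x_-$, and fill the rest of $W_2$ with the standard structure. The union of the slab with either standard ball is tight, by (C3). Lemma \ref{one} gives
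$$
\st_1^{s}\eta_-\ \simeq\ \zeta\ \simeq\ \st_2^{s'}\eta_+,
$$
where $\st_i$ stabilizes the string in $W_i$.

The two unions are isomorphic as marked contact balls. Each is a standard ball with a bypass attached from outside, across the three arcs of the configuration that an inside bypass would turn into $x_0$. Hence $s=s'$.

Moreover, $s>0$. In the double cover of the first union, attach only one of the two lifted slabs. The resulting sphere carries both $x_+$ and $x_-$, so the cover is overtwisted by $(\dagger)$. We conclude that
\begin{equation}\label{delta}
\Delta(\eta_+,\eta_-)=2s(w_1-w_2)=2s(c_2-c_1),\qquad s>0.
\end{equation}

\emph{The inequality.} Assume that $\ti\eta_+$ is tight. We claim that every vertex $v$ over $W_2$ has a neighbor that is adjacent to no other vertex. Suppose not, and push the disks of $v$, one by one, into the neighbors of $v$. Each push turns $x_+$ into $x_0$. It is possible because each neighbor keeps $x_+$ on an edge that does not end at $v$. In the end $\partial v$ has three dividing curves, which contradicts (C1).

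The claim gives an injection from the vertices over $W_2$ to those over $W_1$. Thus $c_2\le c_1$, and $\Delta\le0$ by \eqref{delta}.

\emph{The isotopy.} If $\Delta=0$, this injection is a bijection. Every component of $G$ then consists of two vertices $v_1,v_2$, over $W_1,W_2$, joined by some number $k$ of edges. Push $k-1$ of the disks into $v_1$, then the last disk into $v_2$, and then the first $k-1$ disks into $v_1$ again. By \eqref{moves}, the configurations are
\begin{multline*}
(x_+,\dots,x_+,x_+)\ \rightsquigarrow\ (x_0,\dots,x_0,x_+)\\
\rightsquigarrow\ (x_0,\dots,x_0,x_-)\ \rightsquigarrow\ (x_-,\dots,x_-,x_-).
\end{multline*}
By $(\dagger)$, both dividing sets are connected after every push. So all the pushes are possible, and both balls remain tight.

We have isotoped the lifts of $D$ in $\ti\eta_+$ to convex disks that carry $x_-$ and have tight complementary balls. The lifts of $D$ in $\ti\eta_-$ have the same properties. By flexibility and (C1), $\ti\eta_+$ and $\ti\eta_-$ are isotopic rel boundary.
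\end{proof}

\section{Rational tangles}

We now reduce an arbitrary rational tangle to the balls already treated.

\begin{lemma}\label{layer}
Let $B$ be a ball meeting $L$ in a rational tangle. Fix a marked convex germ along $S=\partial B$, with connected dividing set and $q(B)>1$. There are adapted structures $\Lambda,\Lambda'$ on a collar $S\times[0,1]$, in which $L$ is vertical, with the following properties.

{\em (1)} Every tight adapted extension of the germ to $B$ is equivalent to one that restricts to $\Lambda$ or to $\Lambda'$.

{\em (2)} The structures $\Lambda,\Lambda'$ agree outside a ball $W$, on which they satisfy the hypotheses of Proposition \ref{switch}.

{\em (3)} The inner boundary of the collar is marked convex and bounds a ball $B'\subset B$ with $q(B')<q(B)$.
\end{lemma}

\begin{proof}
In a tight extension, make the disk $D$ convex with Legendrian boundary, as in section \ref{three}. By (C2) it contains a bypass. This bypass misses $L$, and is attached along a subarc of $\partial D$. We list the possible attaching arcs.

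Identify $S$ with the quotient of $\R^2$ by the group generated by the half-turns about the points of $\Z^2$. The marked points are the images of $\Z^2$, with signs given by the parity of $y$. The curve $\Gamma$ is the image of the line $y=\frac12$, and has the coordinate $x\in\R/2\Z$. The curve $\partial D$ is the image of a line $x=ry+\mathrm{const}$, where $r$ has denominator $q>1$. After an integral shear, $0<r<1$.

An attaching arc in $\partial D$ is the image of a segment
$$
x=u+r\big(y-\tfrac12\big),\qquad -\tfrac12\le y\le\tfrac32,
$$
where $u\in\R/2\Z$ and $u\pm r/2\notin\Z$. It meets $\Gamma$ at the three distinct points $r-u$, $u$, $-r-u$. Its isotopy class does not change as $(u,r)$ varies subject to these conditions. This leaves four classes, represented by $u=\frac12,\frac32$ and by $u=0,1$. The cyclic order of the three points is positive for the first pair and negative for the second. By (C3), only one of these pairs can occur in a tight ball. Call its members $\alpha,\alpha'$.

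Let $r\to0$ for the first pair, or $r\to1$ for the second. Then $\alpha$ and $\alpha'$ both run once around a thin annulus $A$. The core $m$ of $A$ is the image of $x=\frac12$ or of $x-y=\frac12$, respectively. It meets $\Gamma$ twice, and has one positive and one negative marked point on each side.

A bypass along $\alpha$ changes $\Gamma\cap A$ by a Dehn twist along $m$, as in the usual picture on a torus \cite[Section 3.4]{Ho1}. The translation $x\mapsto x+1$ preserves $A$, $\Gamma$ and the orientation, and takes $\alpha$ to $\alpha'$. So a bypass along $\alpha'$ produces the same Dehn twist.

Let $\Lambda$ and $\Lambda'$ be the bypass layers along $\alpha$ and $\alpha'$. We take them to be invariant outside $A\times[0,1]$ and, by flexibility, equal near the boundary of $A\times[0,1]$. This gives (1). A bypass along a subarc of $\partial D$ removes two intersections of $\partial D$ with the dividing set, which gives (3).

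For (2), let $F$ be the union of $A$ with one of its complementary disks, and make $\partial F$ Legendrian. Let $W$ be $F\times[0,1]$ with rounded edges. It meets $L$ in two vertical arcs, and both structures are tight on it by (C3).

To bound $q(W)$, consider first the invariant structure. The side $\partial F\times[0,1]$ has two vertical dividing arcs, and rounding each edge contributes a quarter turn. The signs at the top and the bottom are opposite, so the total is a half turn. Thus the dividing curve meets the boundary of the separating disk twice. A Dehn twist along $m$ adds at most four intersections, so $q(W)\le3$.

Finally, take the double cover of the collar branched over its four strings. This is $T^2\times[0,1]$, and $A$ lifts to two disjoint annuli. The two lifted bypasses give successive basic slices, with slopes $0,-1,-2$ in suitable coordinates. This is a shortest path in the Farey graph, so the union is tight for any signs \cite[Section 4]{Ho1}. Hence neither structure is a stabilization on $W$.
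\end{proof}

\begin{proof}[Proof of Theorems \ref{knots} and \ref{links}]
Let $\xi,\xi'$ be the two tight adapted structures. They agree outside a union of balls, whose boundaries we make marked convex. In each ball, apply Lemma \ref{layer} to both structures, and repeat on the inner ball until $q=1$. The separating disk then has a single dividing arc for both structures, so we can make them agree near it.

After these equivalences, $\xi$ and $\xi'$ agree outside finitely many balls with disjoint interiors. Each ball is as in Lemma \ref{one} or Proposition \ref{switch}, so $(*)$ holds on each of them.

Suppose that $\ti\xi$ is tight. Then $sl_\pi(L')-sl_\pi(L)$ is a sum of terms $\Delta\le0$, one for each ball. This proves part (2) of Theorem \ref{links}. If the sum is zero, every term is zero. The lifts are then isotopic rel boundary over each ball, and so $\ti\xi$ is isotopic to $\ti\xi'$.

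By symmetry, part (1) now follows whenever one of the lifts is tight. If both are overtwisted, they are isotopic by Lemma \ref{homotopy} and Eliashberg's classification \cite{El1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cflype}]
Draw the closed braids \eqref{flype} around the origin, with the first string innermost. They agree outside a ball lying over a disk that contains the innermost string and the two boxes $\sigma_1^m$, $\sigma_1^{-1}$. In this ball we see the tangle sum of a twist region and a single crossing, which is rational. The two links differ by the order of the summands, and a flype gives an isotopy between these tangles rel boundary.

The braids have the same exponent sum, so the total self-linking number is preserved. The linking numbers are preserved too, and hence so is $\sum sl(L_j)$. For a knot or a cyclic cover all weights are equal, and Theorem \ref{links} applies.
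\end{proof}

\begin{proof}[Proof of Corollaries \ref{cbridge} and \ref{ctwist}]
Corollary \ref{cbridge} follows from Lemma \ref{bridge} and Theorem \ref{links}. (A connected cover of degree greater than one has positive weight, since $S^3$ is simply connected.)

The positive twist knots are two-bridge, and are hyperbolic apart from the trefoil. The number of their transverse representatives with $sl=1$ is unbounded \cite{OS,ENV}. Each of these knots is positive of genus one, so one representative with $sl=1$ is a quasipositive braid \cite{Ru}. Its cyclic covers are Stein fillable \cite[Theorem 1.3]{HKP}. Now apply Corollary \ref{cbridge}.
\end{proof}

\section{Tangles with more strings}

The examples for Theorem \ref{sharp} come from the circle action $(z_1,z_2)\mapsto(e^{2it}z_1,e^{-it}z_2)$ on $S^3$. Its generator $X$ preserves the standard form $\alpha=r_1^2d\theta_1+r_2^2d\theta_2$. The orbit space $O$ is a sphere with one cone point, of order two. The curve $\gamma=\{\alpha(X)=0\}$ cuts $O$ into two disks, and the cone point lies in the disk where $\alpha(X)>0$.

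Choose regular orbits $A_1,A_2$ over the positive disk, oriented by $X$. Choose regular orbits $C_1=\{z_1=0\}$ and $C_2$ over the negative disk, oriented by $-X$. They are all positively transverse to $\xi=\xi_{std}$. Each $A_i$ is the closure of $\sigma_1^{-1}$, so $sl(A_i)=-3$, while $sl(C_j)=-1$.

Let $\gamma'$ be a curve in the positive disk that encloses the points $A_1,A_2$ but not the cone point. Choose an equivariant diffeomorphism, isotopic to the identity, that takes $\gamma'$ to $\gamma$. Pull back $\xi_{std}$ by it, reverse the coorientation, and call the result $\xi'$. This is a tight invariant structure, and the four orbits are again positively transverse. Now the cone point lies in the negative disk, so $sl(A_i)=-1$ and $sl(C_j)=-3$.

A union of $k$ regular orbits is, up to orientations, a closed $k$-braid. By Lemma \ref{bridge}, the two transverse links that it defines are related by a $k$-string isotopy, up to transverse isotopy.

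We define covers by assigning permutations to standard loops $a_i,b_j,e$ in $O$, which go around $A_i$, $C_j$ and the cone point. The relations are
$$
a_1a_2b_1b_2e=1,\qquad e^2=1.
$$
We always take $d=4$ and $e=(12)(34)$. Then $Y$ is a circle bundle of Euler number $\pm2$ over a $4$-fold branched cover $\Sigma$ of $O$. The lifts of $\xi$ and $\xi'$ are invariant, and their dividing sets in $\Sigma$ are the preimages of $\gamma$ and $\gamma'$. By Giroux \cite[Proposition 4.1]{Gi2}, an invariant structure is overtwisted if its dividing set is disconnected and some complementary region is a disk.

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
Take $L=A_1\cup A_2\cup C_1$, so that $b_2=1$, and set
$$
a_1=(13)(24),\qquad a_2=(24).
$$
Then $b_1$ is a $4$-cycle, and $\Sigma$ is a torus. The weights are $2,1,3$. Hence $sl_\pi=-6-3-3=-12$ for $\xi$, and $sl_\pi=-2-1-9=-12$ for $\xi'$.

The positive disk of $\xi'$ lifts to a disk (sheets $1,3$) and an annulus (sheets $2,4$). So $\ti\xi'$ is overtwisted.

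For $\xi$, the link $A_1\cup A_2$ is a closed braid with axis $C_1$. The disk open book with binding $C_1$ therefore lifts to a rational open book supporting $\ti\xi$. Its binding is the single fiber $\pi^{-1}(C_1)$. The monodromy of the cover over a page is generated by $a_i$ and $ea_ie$, and has orbits $\{1,3\}$ and $\{2,4\}$. Since $X$ turns $\theta_1$ twice, each of the two components of the lifted page meets each fiber once. Thus the pages are punctured tori, and the circle action has the identity as its return map.

It follows that this rational open book comes from $n$-surgery on the binding of the genus one open book with trivial monodromy, where $n=\pm2$. In the surgery solid torus, the boundary of a page is homologous to $-n$ times the fiber. Our binding is oriented opposite to $X$, so $n=2$.

Hedden and Plamenevskaya \cite[Theorem 1.2]{HP} prove the following. If a genus $g$ open book with connected binding has nonzero Heegaard Floer contact invariant, then so does the rational open book obtained by $n$-surgery on the binding, for $n\ge2g$. The trivial open book is Stein fillable, so its invariant is nonzero. Hence $\ti\xi$ is tight.
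\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
Let $L$ be the union of all four orbits. For both structures, $\sum sl(L_j)=-8$. With $a=(123)$, set
$$
a_1=a_2=a,\qquad b_1=a^{-1},\qquad b_2=a^{-1}e.
$$
The positive disk of $\xi'$ lifts to two components, one of which is a disk. So $\ti\xi'$ is overtwisted. The negative disk of $\xi$ lifts to an annulus, and the positive disk lifts to a connected surface. So the dividing set $\Gamma$ of $\ti\xi$ consists of two parallel nonseparating curves.

We claim that every Legendrian surgery on $\ti\xi$ is tight (compare \cite{NW}). Write $\ti\xi=\ker(u\psi+\beta_+)$, where $\psi$ is a connection form and $u,\beta_+$ are defined on $\Sigma$. By Lutz \cite{Lu}, there is also a negative contact form $u\psi+\beta_-$. Choose an area form $\omega$ on $\Sigma$ such that $\psi\wedge\omega>0$, and a closed $1$-form $\kappa$ whose restriction to $\Gamma$ is nowhere zero.

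Adding to $\beta_\pm$ a form $f(u)\,du$, supported near a component of $\Gamma$, does not affect the contact condition. So after an isotopy we may assume that $\kappa\wedge\beta_\pm$ is a positive multiple of $\omega$ along $\Gamma$. The form $\Omega=\psi\wedge\kappa+Mu\,\omega$ is closed, and for large $M$,
$$
(u\psi+\beta_\pm)\wedge\Omega=\psi\wedge(Mu^2\omega+\kappa\wedge\beta_\pm)>0.
$$
As in \cite{ET}, it follows that $Y\times[-1,1]$ is a weak semi-filling of $\ti\xi$. Legendrian surgery preserves weak semi-fillability \cite{EH}, which implies tightness. This proves the claim.

It remains to turn $L$ into a knot. By Lemma \ref{bridge}, we may assume that $\xi=\xi'$ near a bridge ball $B_0$. The monodromy group is the alternating group on four letters, and the monodromies $a,a,a,ea$ of the oriented meridians are conjugate in it. Also, $\pi_1(B_0\setminus L)$ maps onto $\pi_1(S^3\setminus L)$. So we can join the four components by three disjoint Legendrian arcs $t_i\subset B_0$, such that the meridians at the two ends of $t_i$, compared along $t_i$, have equal monodromy.

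Insert a positive crossing in a small neighborhood of each $t_i$. We obtain a knot over which the monodromy extends. Its two transverse representatives $K,K'$ are related by a $4$-string isotopy, and have the same self-linking number. By the local computation of \cite[Section 3]{HKP}, their covers are obtained from $\ti\xi$ and $\ti\xi'$ by Legendrian surgery in a small neighborhood of the graph $H=\pi^{-1}(\bigcup t_i)$. In particular, $\xi_K$ is tight.

Finally, fix an overtwisted disk for $\ti\xi'$ that misses the vertices of $H$. Move the edges of $H$ off this disk by a smooth isotopy fixed near the vertices, and approximate the result by a Legendrian graph $H'$. After sufficiently many stabilizations of the edges, $H$ and $H'$ become Legendrian isotopic. (This is the theorem of Fuchs and Tabachnikov \cite{FT,DG}; its proof is local and applies to arcs with fixed ends.) Stabilizing $t_i$ stabilizes every edge above it. So if the $t_i$ are chosen with enough stabilizations of both signs, the complement of $H$ is overtwisted. Then $\xi_{K'}$ is overtwisted too.
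\end{proof}

\end{document}
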